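# Optimal Few-Shot Scaling Relations for Adsorption Energies from the Local Density of States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Models built on the local density of states (LDOS) can predict adsorption energies from a few high-precision labels, but they give no error guarantee and no rule for choosing the labels. We provide both within Newns–Anderson theory, for arbitrary spectra and coupling strength. In any library of metallic sites with $m$ contact orbitals, $O(\ln^{2m+1}(1/\varepsilon))$ reference sites determine the energy of every adsorbate on every site to accuracy $\varepsilon$. The prediction is a weighted sum of the reference energies. The references and weights depend only on the bare-surface LDOS, so no training or adsorbate spectrum is needed. The exponent $2m+1$ is optimal for linear rules, and every deterministic adaptive learner needs at least order $\ln^2(1/\varepsilon)$ labels. The logarithmic law fails for gapped surfaces and for adsorbates with competing internal states. These results are analytical, and no numerical benchmark is reported.

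---

Catalyst screening requires adsorption energies on thousands of surfaces, while accurate measurements and many-body calculations exist for only a few. One response is to improve the density functional. A recent double hybrid reaches a mean deviation of 11.8 kJ/mol on 39 adsorption reactions [1], and a machine-learned functional finds the correct site for CO on Pt(111) [2]. Another is to learn a correction to inexpensive data [3], or to learn from the LDOS [4]. The DOTA model of Zhang and Cao [5] combines LDOS inputs with multi-fidelity training. Using a hybrid-functional adsorbate spectrum and two to eight accurate labels per adsorbate, it reports mean validation errors below 0.04 eV.

However, a validation average does not bound the error on a new surface. Nor does it say which labels to acquire, or how many a tighter tolerance would require. The same questions apply to linear scaling relations [6] and their principal-component extension [7], which show empirically that tables of adsorption energies have nearly low rank. Bi-fidelity interpolation [8] exploits such structure, but has to assume it or estimate it from data.

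Answering these questions requires a definite map from spectra to energies. DOTA postulates one map that is valid at every level of theory. For an adsorbate and a surface joined by a given hopping term, there is only one candidate. Every pair of spectra is realized by independent electrons, so a universal map must coincide with the Newns–Anderson energy [9].

Here we determine the approximate rank of that energy over all adsorbates and all metallic surfaces. This turns few-shot prediction into a procedure with a worst-case guarantee and an optimal linear label count.

Consider one spin channel at zero temperature, with the Fermi level at zero. A site $s$ has $m$ contact orbitals and a positive semidefinite $m\times m$ LDOS matrix $\rho_s$, with $\int\rho_s\le1$. Known site-dependent coupling factors are included in $\rho_s$, as are intersite elements at bridge and hollow sites. An *adsorbate* is any positive semidefinite matrix measure $\nu$ with $\int\nu\le V^2$. It is the gas-phase spectrum weighted by the hopping amplitudes, and it may contain any number of levels. Define

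$$
Y_s(\omega)=\int\frac{\rho_s(dx)}{\omega+ix},\qquad Z(\omega)=\int\frac{\nu(dx)}{\omega+ix}. \tag{1}
$$

The adsorption energy, in Coulson's integral form [10], is

$$
E(\nu,s)=-\frac1\pi\int_0^\infty \ln\bigl|\det[1+Z(\omega)Y_s(\omega)]\bigr|\,d\omega . \tag{2}
$$

A *library* is a finite set of sites. It has *radius* $q\in(0,1)$ if, for some scalar function $D(\omega)>0$, the reflection matrices

$$
\zeta_s=(Y_s-D)(Y_s+D)^{-1}
$$

satisfy $\|\zeta_s(\omega)\|\le q$ for all $s$ and all $\omega>0$. This condition expresses metallicity. It holds for some $q<1$ whenever each LDOS is Hölder continuous near the Fermi level and positive definite there. Our main result follows.

**Theorem 1.** *Let a library have radius $q$. For $L\ge\pi^2$, put $J=\lceil2L^2/\pi^2\rceil$ and $K=\lceil3L/\ln(1/q)\rceil$. There are*

$$
n\le2+2\cdot4^m(2J+1)K^{2m-1}
$$

*reference sites $s_j$ in the library, and weights with $|w_j(s)|\le1$ and $\sum_jw_j(s)=1$, such that for every adsorbate $\nu$ and every site $s$,*

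$$
\Bigl|E(\nu,s)-\sum_{j=1}^nw_j(s)E(\nu,s_j)\Bigr|\le7(n+1)\,m\,Ve^{-L}. \tag{3}
$$

*The references and weights are computed from the surface LDOS and do not depend on $\nu$. In particular, $O(\ln^{2m+1}(V/\varepsilon))$ labels give error at most $\varepsilon$, with a constant that depends only on $m$ and $q$.*

The construction has two steps. We evaluate polynomials in the entries of $\zeta_s$ on a geometric frequency grid. We then choose the sites whose feature vectors span the largest volume [11]. The count has a simple origin: $L^2$ frequencies are needed, and the multiple reflections between adsorbate and surface contribute $L^{2m-1}$ features at each one. Several spin or symmetry channels are treated by pooling their features and adding their errors.

Because the weights do not involve the adsorbate, they align different levels of theory. Suppose that

$$
E^{\rm hi}(s)-E^{\rm lo}(s)=e_0+E(\nu^{\rm hi},s)-E(\nu^{\rm lo},s)+r(s),\qquad |r(s)|\le\delta ,
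$$

where $e_0$, $\nu^{\rm hi}$ and $\nu^{\rm lo}$ are all unknown. Let $\varepsilon$ be the bound in Eq. (3), and let $\Lambda=\sum_j|w_j(s)|\le n$. By linearity,

$$
\widehat E(s)=E^{\rm lo}(s)+\sum_jw_j(s)\bigl[E^{\rm hi}(s_j)-E^{\rm lo}(s_j)\bigr] \tag{4}
$$

differs from $E^{\rm hi}(s)$ by at most $2\varepsilon+(1+\Lambda)\delta$. Label errors up to $\delta'$ add at most $\Lambda\delta'$.

Only the *difference* between the fidelities has to follow Eq. (2). Any repulsion, relaxation or electrostatic term common to both cancels. A wrong HOMO–LUMO gap, which Ref. [5] identifies as the main cause of the CO puzzle, is corrected without computing the right gap.

We next ask whether fewer labels could suffice. A *linear rule* predicts $b(s)+\sum_{j=1}^nw_j(s)E(\nu,s_j)$, where the references, baseline and weights are independent of $\nu$. An *adaptive rule* is any deterministic procedure that knows the library but not $\nu$. It requests exact energies one site at a time and then predicts the rest. Errors are maximized over sites and adsorbates.

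**Theorem 2.** *Fix $m$ and $q$. There is $c>0$ such that, for all sufficiently small $\varepsilon/V$, some library of radius $q$ has the following properties.*

*(a) Every linear rule with error at most $\varepsilon$ uses at least $c\ln^{2m+1}(V/\varepsilon)$ labels.*

*(b) Every adaptive rule with error at most $\varepsilon$ uses at least $c\ln^2(V/\varepsilon)$ labels.*

For one contact orbital, the best linear scaling relation with $n$ references therefore has worst-case error $Ve^{-\Theta(n^{1/3})}$. No deterministic network, however it is pretrained, improves this beyond $Ve^{-O(n^{1/2})}$ without further information about the adsorbate.

Neither physical hypothesis of Theorem 1 can simply be dropped.

**Theorem 3.** *Let $m=1$, and let $\varepsilon/V$ be sufficiently small.*

*(a) On some library of gapped sites, every linear rule with error at most $\varepsilon$ needs at least $c(V/\varepsilon)^{2/3}$ labels.*

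*(b) Allow the adsorbate two competing internal states, so that its energy is $\min\{E(\nu_0,s),\,e+E(\nu_1,s)\}$. For each $q$, on some library of radius $q$, every adaptive rule with error at most $\varepsilon$ needs at least $\exp[c\ln^2(V/\varepsilon)]$ labels.*

Part (b) shows that labels should be resolved by spin state and binding geometry before they are used for calibration.

The constants in Theorem 1 are conservative. At chemical accuracy, its count is far above the single digits used by DOTA. For small reference sets we instead give a computable error bar.

Take $m=1$ and the nine frequencies $\omega_l=Ve^{3l/2}$, $-5\le l\le3$. The nine values $Y_s(\omega_l)$ fix Eq. (2) to within $0.009V$ for every adsorbate. With two spins and $V\le2.3$ eV, this is below 0.043 eV. For any references and weights, write $s_0=s$, $c_0=1$ and $c_j=-w_j$. Then, for every $\nu$,

$$
\Bigl|\sum_{j=0}^nc_jE(\nu,s_j)\Bigr|\le0.009V(1+\Lambda)+\frac{3}{2\pi}\sum_{l=-5}^{3}\omega_l\sup_{x\in\mathbb R}\Bigl|\sum_{j=0}^nc_j\ln\Bigl|1+\frac{V^2Y_{s_j}(\omega_l)}{\omega_l+ix}\Bigr|\Bigr|. \tag{5}
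$$

The right side is convex in the weights and involves only bare-surface data. It can be minimized before any label is acquired.

Several ingredients of the proofs are established. Compression onto a few imaginary frequencies is standard [12], and geometric grids and the associated product estimates go back to Newman [13]. The reflection expansion is familiar from Casimir theory [14], and the reuse of low-fidelity weights comes from Ref. [8]. The closest rigorous results approximate tight-binding energies [15] or solve interacting impurity models [16] when the Hamiltonian is known. To our knowledge, the rank bound for an *unknown* adsorbate at arbitrary coupling, its sharp exponent and the label lower bounds are new.

In summary, within Newns–Anderson theory, one set of logarithmically many reference sites calibrates every adsorbate on a metallic library to any prescribed accuracy. Compared with DOTA, this replaces a mean validation error by a uniform bound, prescribes the labels, and removes the need for pretraining and for an accurate adsorbate spectrum.

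We have not shown a lower error on real materials. That depends on the residual $\delta$, which includes site-dependent level shifts and changes of correlation upon adsorption. The lower bounds use constructed spectra, which are complex Hermitian when $m\ge2$. The optimal exponent for nonlinear rules remains open between $2$ and $2m+1$.

---

[1] B. X. Shi and T. C. Berkelbach, arXiv:2602.14962.

[2] M. S. Abdallah, Z. Jin, B. Kozinsky, and K. Bystrom, arXiv:2608.21525.

[3] R. Ramakrishnan *et al.*, J. Chem. Theory Comput. **11**, 2087 (2015).

[4] V. Fung, G. Hu, P. Ganesh, and B. G. Sumpter, Nat. Commun. **12**, 88 (2021).

[5] Z. Zhang and X.-M. Cao, arXiv:2507.20496.

[6] F. Abild-Pedersen *et al.*, Phys. Rev. Lett. **99**, 016105 (2007).

[7] R. García-Muelas and N. López, Nat. Commun. **10**, 4687 (2019).

[8] A. Narayan, C. Gittelson, and D. Xiu, SIAM J. Sci. Comput. **36**, A495 (2014); J. Hampton *et al.*, arXiv:1709.03661.

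[9] P. W. Anderson, Phys. Rev. **124**, 41 (1961); D. M. Newns, Phys. Rev. **178**, 1123 (1969).

[10] C. A. Coulson, Proc. Cambridge Philos. Soc. **36**, 201 (1940).

[11] S. A. Goreinov and E. E. Tyrtyshnikov, Contemp. Math. **280**, 47 (2001).

[12] L. Lin, J. Lu, L. Ying, and W. E, Chin. Ann. Math. B **30**, 729 (2009); J. Kaye, K. Chen, and O. Parcollet, Phys. Rev. B **105**, 235115 (2022).

[13] D. J. Newman, Michigan Math. J. **11**, 11 (1964).

[14] O. Kenneth and I. Klich, Phys. Rev. Lett. **97**, 160401 (2006).

[15] J. Thomas, H. Chen, and C. Ortner, arXiv:2106.12572.

[16] S. Arunachalam *et al.*, arXiv:2610.02130; J. Jiang *et al.*, arXiv:2610.02167.

[17] R. Bhatia, *Matrix Analysis* (Springer, 1997).

[18] F. Gesztesy and E. Tsekanovskii, Math. Nachr. **218**, 61 (2000).

[19] E. M. Chirka, *Complex Analytic Sets* (Kluwer, 1989).

---

# Supplementary Materials

## Materials and Methods

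### A. The energy and its frequency discretization

Write $f(\omega)=\ln|\det(1+ZY_s)|$ and $\omega_l=Ve^{lh}$, with $h>0$.

**Lemma.** *For any set $I$ of integers,*

$$
\Bigl|E+\frac h\pi\sum_{l\in I}\omega_lf(\omega_l)\Bigr|\le m\,V\Bigl[\frac4{e^{\pi^2/h}-1}+\frac h\pi\sum_{l\notin I}e^{lh}\ln(1+e^{-2lh})\Bigr]. \tag{S1}
$$

*Proof.* First let both measures have finite support. Then

$$
Z=T^\dagger(\omega+iH_a)^{-1}T,\qquad Y_s=B^\dagger(\omega+iH_s)^{-1}B,
$$

with Hermitian matrices $H_a,H_s$ and with $\|T\|\le V$, $\|B\|\le1$. Let $H_0=H_a\oplus H_s$, and obtain $H$ by adding the off-diagonal block $TB^\dagger$ and its adjoint.

We have $\|ZY_s\|\le V^2/\omega^2$ and

$$
(1+ZY_s)^{-1}=1-T^\dagger(\omega+iH_a+TY_sT^\dagger)^{-1}TY_s .
$$

The matrix inverted on the right has Hermitian part at least $\omega$. Hence $1+ZY_s$ and its inverse both have norm at most $1+V^2/\omega^2$, and

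$$
|f(\omega)|\le m\ln(1+V^2/\omega^2). \tag{S2}
$$

Let $\lambda_j$ and $\lambda_j^0$ be the ordered eigenvalues of $H$ and $H_0$. The Schur complement gives

$$
f(\omega)=\tfrac12\sum_j\ln\frac{\omega^2+\lambda_j^2}{\omega^2+(\lambda_j^0)^2}.
$$

Since $\pi^{-1}\int_0^\infty\ln(1+x^2/\omega^2)\,d\omega=|x|$, Eq. (2) equals $-\frac12\sum_j(|\lambda_j|-|\lambda_j^0|)$. As $\operatorname{Tr}H=\operatorname{Tr}H_0$, this is the change in the sum of occupied levels, which confirms Eq. (2).

Put $A(x)=(h/\pi)\sum_{l\in\mathbb Z}\omega_l\ln(1+x^2/\omega_l^2)$. For $x\ne0$,

$$
A'(x)=\operatorname{sgn}(x)\,\frac h\pi\sum_l\operatorname{sech}\bigl(lh-\ln(|x|/V)\bigr).
$$

Poisson summation gives

$$
|A'(x)-\operatorname{sgn}x|\le2\sum_{k\ge1}\operatorname{sech}(k\pi^2/h)\le\frac4{e^{\pi^2/h}-1}.
$$

This is a Lipschitz constant for $u(x)=A(x)-|x|$. For $I=\mathbb Z$, the expression inside the modulus in Eq. (S1) is $\frac12\sum_j[u(\lambda_j)-u(\lambda_j^0)]$. The Lidskii–Mirsky inequality [17] states that $\sum_j|\lambda_j-\lambda_j^0|\le\|H-H_0\|_1$, and this trace norm is at most $2mV$. This gives the first term of Eq. (S1), and Eq. (S2) bounds the omitted frequencies.

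General measures are limits of finitely supported ones with the same total weight. Equation (S2) justifies dominated convergence in both the integral and the sum. ∎

### B. Proof of Theorem 1

*Frequencies.* Take $h=\pi^2/L\le1$ and $I=\{-J,\dots,J\}$, so that $2L\le Jh\le2L+1$. The summand $e^{lh}\ln(1+e^{-2lh})$ is at most $e^{-lh}$ for $l>0$ and at most $2e^{-|l|h/2}$ for $l<0$. Thus Eq. (S1) is at most

$$
(4.001+5/\pi)\,m\,Ve^{-L}. \tag{S3}
$$

*Reflections.* The Hermitian part of $Z$ is nonnegative, so $\eta=(DZ+1)^{-1}(DZ-1)$ has norm at most one, whatever the coupling strength. Substituting $Y_s=D(1+\zeta_s)(1-\zeta_s)^{-1}$ gives

$$
1+ZY_s=(1+DZ)(1+\eta\zeta_s)(1-\zeta_s)^{-1}.
$$

Therefore

$$
f=\ln|\det(1+DZ)|-\ln|\det(1-\zeta_s)|+\operatorname{Re}\sum_{k\ge1}\frac{(-1)^{k-1}}k\operatorname{Tr}(\eta\zeta_s)^k. \tag{S4}
$$

Truncating at $k=K$ costs at most

$$
\frac{mq^{K+1}}{(K+1)(1-q)}\le me^{-3L}.
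$$

Here $(K+1)(1-q)\ge1$. For $q\le1/2$ this follows from $K\ge1$, and for $q>1/2$ from $\ln(1/q)\le(1-q)/q$.

The quadrature weights satisfy

$$
\frac h\pi\sum_{l\le J}\omega_l\le\frac{Ve^{2L+1}}{\pi(1-e^{-1})}<1.37\,Ve^{2L}.
$$

Together with Eq. (S3), the truncated sum approximates $E$ to within $\delta_L=7\,m\,Ve^{-L}$.

*Features.* Let $\wedge^j$ and $\vee^j$ denote exterior and symmetric powers of a matrix. Both are multiplicative. Newton's identity for power sums therefore gives

$$
\operatorname{Tr}(\eta\zeta)^k=\sum_{j=1}^{\min(k,m)}(-1)^{j-1}j\,\operatorname{Tr}[(\wedge^j\eta)(\wedge^j\zeta)]\;\operatorname{Tr}[(\vee^{k-j}\eta)(\vee^{k-j}\zeta)].
$$

For every $\eta$, this is a linear combination of products of an entry of $\wedge^j\zeta$ with an entry of $\vee^{k-j}\zeta$. The number of such products is at most

$$
\sum_{j=1}^{\min(k,m)}\binom mj^2\binom{k-j+m-1}{m-1}^2\le4^mk^{2m-2}.
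$$

Let $\mathcal F$ be the real space of functions on the library spanned by:

- the constant function;
- the function $\sum_{l\in I}\omega_l\ln|\det(1-\zeta_s(\omega_l))|$;
- the real and imaginary parts of the above products, for $k\le K$ and $l\in I$.

Its dimension $n$ obeys the stated bound. By Eq. (S4), every function $E(\nu,\cdot)$ is uniformly within $\delta_L$ of a member of $\mathcal F$.

*References.* Choose a basis $\phi_1,\dots,\phi_n$ of $\mathcal F$, and sites that maximize $|\det[\phi_i(s_j)]|$. Define the weights by $\phi_i(s)=\sum_jw_j(s)\phi_i(s_j)$. By Cramer's rule and maximality, $|w_j(s)|\le1$. The weights reproduce every member of $\mathcal F$, including constants, so they sum to one. The error on $E(\nu,\cdot)$ is at most $(1+n)\delta_L$, which is Eq. (3). Taking $L=2\ln(V/\varepsilon)$ for small $\varepsilon/V$ gives the last assertion. ∎

*The metallicity condition.* Suppose the LDOS is Hölder continuous near zero and positive definite there. Take $D=1/(\omega+W)$ with $W>0$. Then $Y_s/D$ extends continuously to $[0,\infty]$. Its Hermitian part is positive definite throughout, with endpoint values $\pi W\rho_s(0)$ and $\int\rho_s$. Hence $\|\zeta_s\|<1$ on a compact interval, and a finite library has some radius $q<1$.

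### C. Proof of Eq. (5)

For $h=3/2$ and $I=\{-5,\dots,3\}$, the first term in the bracket of Eq. (S1) is below $0.0056$. The upper and lower tails are below $0.0016$ and $0.0015$. The total is below $0.009$.

For $m=1$, $Z(\omega_l)$ lies in the closed disk with diameter $[0,V^2/\omega_l]$. Its boundary consists of zero and the points $V^2/(\omega_l+ix)$. On this disk $1+ZY_{s_j}\ne0$, so $\sum_jc_j\ln|1+ZY_{s_j}|$ is harmonic in $Z$. The maximum principle at each frequency, combined with Eq. (S1) at each site, gives Eq. (5). ∎

### D. Test spectra for the lower bounds

Set $V=1$, $\kappa=q/5$ and $P(\omega)=1/(1+\omega)$. Below, $C$ denotes constants that depend only on $m$ and $q$.

Call a matrix function $\sigma$ *admissible* if it is analytic on $\operatorname{Re}\omega>0$ and $\|\sigma\|\le\kappa|P|^2$ there. Put

$$
Y_\sigma=(P+\sigma)(1-P\sigma)^{-1}.
$$

Then $Y_\sigma-P=(1+P^2)\sigma(1-P\sigma)^{-1}$ has norm at most $4\kappa|P|^2$, while $\operatorname{Re}P\ge|P|^2$. So $Y_\sigma$ has positive Hermitian part, and $\omega Y_\sigma\to1$ as $\omega\to+\infty$. By the matrix Herglotz theorem [18], these two properties give a representation (1) with total weight one. With $D=P$, the reflection matrix has norm at most $4\kappa/(2-4\kappa)\le q$.

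Each admissible function therefore defines both a site of radius $q$ and an adsorbate. Write $E(\tau,\sigma)$ for the energy with $Z=Y_\tau$ on the site $Y_\sigma$. Direct multiplication gives

$$
(1-P\tau)(1+Y_\tau Y_\sigma)(1-P\sigma)=(1+P^2)(1+\tau\sigma). \tag{S5}
$$

Consequently,

$$
M(\tau,\sigma):=E(\tau,\sigma)-E(\tau,0)-E(0,\sigma)+E(0,0)=-\frac1\pi\operatorname{Re}\int_0^\infty\ln\det(1+\tau\sigma)\,d\omega. \tag{S6}
$$

If $\|\tau\|\le u|P|^2$ with $u\le\kappa$, expanding the logarithm gives

$$
\Bigl|M+\frac1\pi\operatorname{Re}\int_0^\infty\operatorname{Tr}(\tau\sigma)\,d\omega\Bigr|\le\frac{m\kappa u^2}\pi. \tag{S7}
$$

From now on, $K$ is a free positive integer and $N=K^2$. Define

$$
t_j=2Ke^{j/K}\quad(1\le j\le N),\qquad \Gamma_{jj'}=\frac1{t_j+t_{j'}}.
$$

The matrix $\Gamma$ is the Gram matrix of the functions $e^{-t_jx}$ on $x>0$, so it is positive definite. Cauchy's determinant formula gives

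$$
(\Gamma^{-1})_{jj}=2t_j\prod_{j'\ne j}\coth^2\frac{|j-j'|}{2K}\le2t_je^{\pi^2K},
$$

where we used $\int_0^\infty\ln\coth(x/2)\,dx=\pi^2/4$. Thus $\operatorname{Tr}\Gamma^{-1}\le4K^3e^{(\pi^2+1)K}$, and the least eigenvalue $\lambda$ of $\Gamma$ satisfies

$$
e^{-14K}\le\lambda\le1. \tag{S8}
$$

### E. Proof of Theorem 2

The library is the union of the sites used in the two parts.

**(a)** Let $x,y,x',y'\in\mathbb C^m$ have entries of modulus one. For $\mu,\mu'\ge2$, take the admissible functions

$$
\sigma=\frac\kappa m\,xy^{\mathsf T}P^\mu,\qquad \tau=\frac\kappa m\,y'x'^{\mathsf T}P^{\mu'}.
$$

Since $\int_0^\infty P^a\,d\omega=1/(a-1)$, Eq. (S6) becomes

$$
M=\frac1\pi\operatorname{Re}\sum_{k\ge1}(-1)^k\Bigl(\frac\kappa m\Bigr)^{2k}\frac{(x^{\mathsf T}x')^k(y^{\mathsf T}y')^k}{k\,[k(\mu+\mu')-1]}. \tag{S9}
$$

Form a square matrix indexed by $(k,\alpha,\beta,j)$. Here $1\le k\le K$, $1\le j\le N$, and $\alpha,\beta$ are multi-indices of degree $k$ in $m$ variables. Its size is

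$$
R=K^2\sum_{k=1}^K\binom{k+m-1}{m-1}^2\ge\frac{K^{2m+1}}{(2m-1)\,[(m-1)!]^2}.
$$

For the row $(k,\alpha,\beta,j)$, set $\mu=(t_j+\frac12)/k\ge2$, and average $E(\tau,\sigma)$ over the phases of $x,y$ against $\overline{x^\alpha y^\beta}$. For each column, do the same with the primed variables.

These averages remove every term that depends only on the site or only on the adsorbate. By Eq. (S9) and orthogonality of monomials, the matrix is block diagonal. Its blocks are

$$
\frac{(-1)^k}{2\pi k}\Bigl(\frac\kappa m\Bigr)^{2k}\frac{k!}{\alpha!}\frac{k!}{\beta!}\,\Gamma .
$$

By Eq. (S8), its least singular value is at least $e^{-CK}$.

To make the library finite, restrict all phases to $Q$th roots of unity, with $Q>K$. By continuity, for large $Q$ the least singular value is still at least $\frac12e^{-CK}$.

Apply the same averages to the predictions of a linear rule. The baseline disappears, leaving a matrix of rank at most $n$. Its entries differ from those above by at most $\varepsilon$. If $n<R$, it follows that $R\varepsilon\ge\frac12e^{-CK}$. This is false when $K$ is a sufficiently small constant multiple of $\ln(1/\varepsilon)$. Hence $n\ge R$.

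**(b)** Let $\mu_j=t_j+\frac12$, so that $\int_0^\infty P^{\mu_j+\mu_{j'}}d\omega=\Gamma_{jj'}$. Let $e_{ab}$ be the matrix units, and put $d=m^2N$. For $z\in\mathbb C^d$, define

$$
\tau_z=\sum_{a,b,j}z_{abj}\,e_{ab}P^{\mu_j},\qquad r=\frac{\kappa\lambda}{4md^{3/2}}.
$$

Since $\|\tau_z\|\le\sqrt d\,\|z\|_2|P|^2$, these functions are admissible for $\|z\|_2<2r$. Include in the library the sites $\sigma=0$, $\kappa e_{ba}P^{\mu_j}$ and $i\kappa e_{ba}P^{\mu_j}$.

By Eq. (S5), at any admissible site we have $E(\tau_z,\sigma)-E(0,\sigma)=\operatorname{Re}F_\sigma(z)$, where

$$
F_\sigma(z)=-\frac1\pi\int_0^\infty\bigl[\ln\det(1+\tau_z\sigma)-\ln\det(1-P\tau_z)\bigr]d\omega .
$$

The logarithms are defined by their convergent power series. Thus $F_\sigma$ is holomorphic on $\|z\|_2<2r$, and $F_\sigma(0)=0$.

Run the rule on the adsorbate $\tau=0$, and suppose it queries $n<d$ sites. We use two standard facts [19]. The common zero set of $n$ holomorphic functions in $\mathbb C^d$ has dimension at least $d-n$ at each of its points. Also, a compact analytic subset of a ball is finite.

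The common zero set of the queried $F_\sigma$ must therefore contain a point with $\|z\|_2=r$. Otherwise its part inside that sphere would be compact, and the origin would be isolated. On this adsorbate $\tau_z$, the rule receives the same labels and makes the same predictions as on $\tau=0$.

Some component $\sum_{j'}\Gamma_{jj'}z_{abj'}$ has modulus at least $\lambda r/\sqrt d$. For one of the two corresponding sites, Eq. (S7) gives

$$
|M(\tau_z,\sigma)|\ge\frac\kappa\pi\Bigl(\frac{\lambda r}{\sqrt{2d}}-mdr^2\Bigr)\ge\frac{\kappa\lambda r}{2\pi\sqrt{2d}}\ge e^{-CK}.
$$

The two adsorbates then differ by at least $|M|/2$ at that site or at $\sigma=0$. The rule errs by at least $|M|/4$ on one of them. Choosing $K$ as in part (a) forces $n\ge d=m^2K^2$. ∎

### F. Proof of Theorem 3

**(a)** Keep $V=1$. Place one adsorbate level and one surface level at energy $1/4$, with weights $u^2$ and $v^2$. The coupled levels are $1/4\pm uv$, so $E=\min\{0,\frac14-uv\}$.

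For an integer $N\ge1$, take

$$
u_i=\frac14+\frac i{4N}\quad(0\le i\le N+1),\qquad v_j=\frac1{4u_j}\in[\tfrac12,1]\quad(1\le j\le N).
$$

Second differences in $i$ turn the energy table into the $N\times N$ diagonal matrix $-v_j\delta_{ij}/(4N)$. They turn the predictions of a linear rule into a matrix of rank at most $n$, with entrywise error at most $4\varepsilon$.

By the Eckart–Young theorem [17], the squared Frobenius error is at least the sum of the $N-n$ smallest squared singular values. Thus

$$
\frac{N-n}{64N^2}\le16\varepsilon^2N^2.
$$

Taking $N=\lfloor(2048\,\varepsilon^2)^{-1/3}\rfloor$ gives $n\ge N/2$.

**(b)** Return to $N=K^2$ and $\mu_j=t_j+\frac12$. For $b\in\{\pm1\}^N$, define

$$
\sigma_b=\frac\kappa N\sum_jb_jP^{\mu_j},\qquad \tau_b=a\sum_j(\Gamma^{-1}b)_jP^{\mu_j},\qquad a=\frac{\kappa\lambda^2}{4N^3}.
$$

Both are admissible, since $\|\tau_b\|\le(aN/\lambda)|P|^2$ and $aN/\lambda\le\kappa$. The library consists of the $2^N$ sites $\sigma_b$. With $\gamma=a\kappa/(\pi N)\ge e^{-CK}$, Eq. (S7) gives

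$$
\bigl|M(\tau_b,\sigma_{b'})+\gamma\,b\cdot b'\bigr|\le\gamma/4.
$$

Choose $e_b=\gamma(N-1)-E(\tau_b,0)+E(0,0)$. Then

$$
e_b+E(\tau_b,\sigma_{b'})-E(0,\sigma_{b'})=\gamma(N-1)+M(\tau_b,\sigma_{b'}).
$$

This is at most $-3\gamma/4$ when $b'=b$. It is at least $3\gamma/4$ otherwise, because then $b\cdot b'\le N-2$.

The adsorbate with the two states $0$ and $\tau_b$, and offset $e_b$, therefore has exactly the energies $E(0,\cdot)$ except at $\sigma_b$. There it binds more strongly by at least $3\gamma/4$. A rule with error below $3\gamma/8$, run on the adsorbate $0$, must query all $2^{K^2}$ sites. Taking $K$ to be a small constant multiple of $\ln(1/\varepsilon)$ completes the proof. ∎
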